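\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\Hh}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\begin{document}
\title[Sharp adjoint restriction in high dimensions]{On the sharp adjoint restriction inequality for the cone and the paraboloid in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exponentials are conjectured to extremize the $L^2$ adjoint Fourier restriction inequality on the cone in $\R^{d+1}$, and Gaussians to extremize the one on the paraboloid. For all large $d$ we prove both conjectures for radial functions, and more generally for functions whose expansion in spherical harmonics stops at a fixed degree $N$. For arbitrary functions we prove the conjectured inequalities up to a factor $1+\eps\ell/(\ell+d)$ on the components of degree $\ell>N$. The same holds for Foschi's conjecture on the wave equation in odd dimensions.
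\end{abstract}
\maketitle

\section{Introduction}

We study the best constant in the adjoint restriction inequality for the cone when the dimension is large. The exponent is then close to $2$, and the convolution form of the inequality is not available.

Let $\Gamma^d=\{(y,|y|):y\in\R^d\}$ carry the measure $dy/|y|$, and let
\[Tf(x,t)=\int_{\R^d}e^{ix\cdot y+it|y|}f(y)\frac{dy}{|y|}.\]
Strichartz \cite{Str} proved that
\begin{equation}\label{str}
\|Tf\|_{L^p(\R^{d+1})}\le C\|f\|,\qquad p=2+\frac4{d-1},
\end{equation}
where $\|f\|$ is the norm in $L^2(\Gamma^d)$. The conjectured extremizers form the set
\[\M=\{ce^{-a|y|+b\cdot y}:\ a,c\in\C,\ b\in\C^d,\ |\Re b|<\Re a\}.\]
On $\M$ one has $\|Tf\|_p=\mathbf F_d\|f\|$, where
\[\mathbf F_d^2=(2\pi)^d\frac{2}{d-1}\,\pi^{2/p}\,|S^d|^{-2/(d+1)}.\]

For $d=2,3$, where $p$ is even, the conjecture is a theorem of Foschi \cite{Fo}; see also Carneiro \cite{Ca}. Quilodr\'an \cite{Q} showed that for $d=2$ nonnegative extremizing sequences converge modulo symmetries, and Ramos \cite{Ra} that extremizers exist for every $d$. Gon\c calves and Negro \cite{GN} proved the conjecture in a neighborhood of $\M$ whose size depends on $d$.

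Our results assume no closeness to $\M$. Write $f=\sum_{\ell\ge0}f_\ell$, where the restriction of $f_\ell$ to each sphere centered at the origin is a spherical harmonic of degree $\ell$.

\begin{teo}\label{main}
Given an integer $N\ge0$ and $\eps>0$, there exist $d_0<\infty$ and $c>0$ such that, for all $d\ge d_0$ and all $f\in L^2(\Gamma^d)$,
\begin{equation}\label{maineq}
\|Tf\|_p^2\le\mathbf F_d^2\Bigl(\|f\|^2+\eps\sum_{\ell>N}\frac{\ell}{\ell+d}\|f_\ell\|^2-\frac cd\dist(f,\M)^2\Bigr).
\end{equation}
\end{teo}

\begin{cor}
Let $d\ge d_0(N)$. Among functions with $f_\ell=0$ for $\ell>N$, and in particular among radial functions, the best constant in \eqref{str} is $\mathbf F_d$. The extremizers in this class are the functions $ce^{-a|y|}$, and every extremizing sequence in the class converges modulo the symmetries of \eqref{str}.
\end{cor}

There are two companion problems. The general real solution of the wave equation with data in $\dot H^{1/2}\times\dot H^{-1/2}$ is $\Re Tf$, and Foschi conjectured that $\M$ also extremizes $\|\Re Tf\|_p/\|f\|$. He proved this for $d=3$, and Negro \cite{Ne} disproved it for even $d$. For the paraboloid, let
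\[T_Pf(x,t)=\int_{\R^d}e^{ix\cdot y+it|y|^2/2}f(y)\,dy,\qquad p=2+\frac4d,\]
and let $\M\subset L^2(\R^d)$ be the set of Gaussians $ce^{-a|y|^2+b\cdot y}$, $\Re a>0$. They are the extremizers for $d=1,2$ \cite{Fo,HZ}, and Hundertmark and Zharnitsky conjectured this for all $d$. They are local extremizers \cite{GN}, although for some mixed norms they are not \cite{GNO}. A sharpened inequality for radial functions when $d=2$ is in \cite{Go}.

\begin{teo}\label{others}
Theorem \ref{main} holds for $T_P$, and for $\Re T$ when $d$ is odd. In each case $\mathbf F_d$ is to be replaced by the value of the corresponding quotient on $\M$.
\end{teo}

We do not prove the full conjectures, which would require $\eps=0$. Also, $d_0$ and $c$ come from a compactness argument and are not explicit.

\vspace{0.3cm}
{\bf Notation:} Throughout, $d$ is large, $o(1)$ refers to $d\to\infty$, and constants in inequalities do not depend on $d$. We write $(a)_k=\Gamma(a+k)/\Gamma(a)$ and $f_{>N}=\sum_{\ell>N}f_\ell$. The sphere $S^{d-1}$ carries its probability measure, and $H_\ell$ is the space of harmonics of degree $\ell$. The Fourier transform $\hat u$ is unitary, $h_k$ are the normalized Hermite functions, and $\gamma(y)=\pi^{-n/2}e^{-|y|^2}$ on $\R^n$.

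\section{Plan of the paper and outline of the argument}

Write $p=2+2\beta$, so that $\beta\sim2/d$. Then $|u|^p$ is approximately $|u|^2+\beta|u|^2\log|u|^2$. In the variables of Section \ref{model}, the integral of the first term is the Kato smoothing norm, which takes the same value on all radial functions of norm one. The extremizers are therefore decided at order $1/d$, by an entropy. Formally the limit problem is a time average of the Hirschman--Beckner inequality \cite{Be}:
\begin{equation}\label{HB}
\Ent(u)+\Ent(\hat u)\le-n\log(\pi e),\qquad \Ent(u)=\int|u|^2\log|u|^2,
\end{equation}
for Schwartz functions on $\R^n$ with $\|u\|_2=1$.

To pass to the limit we need compactness uniformly in $d$. Section \ref{four} gives a refined $L^4$ bound in the radial variables, which plays the role of the cap estimate in \cite{Q}. Section \ref{logsec} controls large angular degrees. Section \ref{entsec} solves the limit problem. Section \ref{compsec} proves precompactness along sequences of dimensions, by a splitting of Brezis--Lieb type \cite{BL}. Section \ref{last} concludes with a second order expansion in the manner of Bianchi and Egnell \cite{BE}. For fixed $d$ the second variation was computed in \cite{GN,GNO}. For the Sobolev inequality, stability of order $1/d$ and its logarithmic limit appear in \cite{DEFFL}.

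We use two standard Gaussian facts \cite{Gr}. By hypercontractivity, the $L^q(\gamma)$ norms, $2\le q<\infty$, of polynomials of bounded degree are comparable independently of the dimension, and
\begin{equation}\label{hyp}
\|Y\|_4^4\le9^\ell\|Y\|_2^4
\end{equation}
for homogeneous harmonic $Y$ of degree $\ell$. By polar coordinates and Jensen's inequality, a bound for $\|Y\|_q/\|Y\|_2$ with $q>2$ passes from $\gamma$ to the sphere. Second, a sum $Y=\sum Y_\ell$ of such polynomials with $\|Y\|_{L^2(\gamma)}=1$ satisfies Gross's inequality $\int|Y|^2\log|Y|^2\,\gamma\le2\sum\ell\|Y_\ell\|_2^2$.

\section{A model adapted to the symmetries}\label{model}

We treat three cases together: (C) $u=Tf$; (W) $u=\sqrt2\Re Tf$ with $d$ odd; (P) $u=T_Pf$. Put
\[\begin{array}{llll}
\beta=2/(d-1),&\varrho=|y|,&\la_\ell=d-1+2\ell&\text{in (C), (W)},\\
\beta=2/d,&\varrho=|y|^2/2,&\la_\ell=d/2+\ell&\text{in (P)}.
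\end{array}\]
Let $f_*$ be the positive multiple of $e^{-\varrho}$ of norm one.

Let $\Hh_\la$ be the space of holomorphic functions on the unit disc with orthonormal basis $e_k=((\la)_k/k!)^{1/2}z^k$. The universal cover $G$ of the M\"obius group acts on it unitarily, by $F\mapsto(g')^{\la/2}F\circ g$. To $f=\phi(\varrho)|y|^\ell Y(y/|y|)$, with $Y\in H_\ell$, we associate $F\otimes Y$, where $\la=\la_\ell$ and
\begin{equation}\label{lap}
\int_0^\infty e^{it\varrho}\phi(\varrho)\varrho^{\la-1}d\varrho=\text{const}\cdot(1-it)^{-\la}F\Bigl(\frac{1+it}{1-it}\Bigr).
\end{equation}
With suitable constants this identifies $L^2$ unitarily with $\bigoplus_\ell\Hh_{\la_\ell}\otimes H_\ell$. We write $f=\sum e_k\otimes c_{k\ell}$ with $c_{k\ell}\in H_\ell$. Time translations and dilations act as the affine subgroup of $G$. The modes with $k+\ell\le1$ are the functions $Zf_*$ with $Z\in\operatorname{span}\{1,\varrho,y_1,\dots,y_d\}$.

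Write $x=r\omega$. We replace $(t,r)$ by $(\tau,\xi)$ using the Penrose and lens transformations, as in \cite{GN}. In (C) and (W), set
\begin{gather*}
t\pm r=\tan\frac{\tau\pm\vartheta}2,\qquad \xi=\sqrt{\la_0/2}\,\cot\vartheta,\\
\varphi_{\la,k}(\xi)=c_\la\Bigl(\frac{(\la)_k}{k!}\Bigr)^{1/2}(\sin\vartheta)^{\la/2}\frac{C_k^{\la/2}(\cos\vartheta)}{C_k^{\la/2}(1)}.
\end{gather*}
In (P), set
\begin{gather*}
t=\tan\frac\tau2,\qquad s=\frac{r^2}{1+t^2},\qquad\xi=\sqrt{\la_0/2}\,\Bigl(\frac{\la_0}s-1\Bigr),\\
\varphi_{\la,k}(\xi)=c_\la\Bigl(\frac{(\la)_k}{k!}\Bigr)^{1/2}s^{\la/2}e^{-s/2}\frac{L_k^{\la-1}(s)}{L_k^{\la-1}(0)},
\end{gather*}
extended by zero to $\R$. Here $C_k^{\la/2}$ and $L_k^{\la-1}$ are the Gegenbauer and Laguerre polynomials, and $c_\la>0$ makes $\int\varphi_{\la,0}^2\,d\xi=1$. Define
\[R_\ell e_k=e^{i(k+\la_\ell/2)\tau}\varphi_{\la_\ell,k}(\xi),\qquad\kappa_\ell=\frac{d-2}{d-2+2\ell},\]
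\[Ef(\tau,\xi,\omega)=\sum_{k,\ell}\kappa_\ell^{1/2}\,R_\ell e_k(\tau,\xi)\,c_{k\ell}(\omega).\]
In case (W), $Ef$ is $\sqrt2$ times the real part of this sum. Integrals are taken over $[0,4\pi]\times\R\times S^{d-1}$ with respect to $\frac{d\tau}{4\pi}\,d\xi\,d\omega$.

\begin{prop}\label{modelprop}
\begin{itemize}
\item[(a)] The functions $R_\ell e_k$, $k,\ell\ge0$, are orthonormal in $L^2(d\tau\,d\xi)$.
\item[(b)] $\|u\|_p$ is a constant multiple of $\|Ef\|_p$, and the distribution function of $|Ef|$ is invariant under $G$.
\item[(c)] For fixed $k,\ell$ we have $\varphi_{\la_\ell,k}\to h_k$ pointwise and in $L^2$.
\item[(d)] If $F\in\M$, $\|F\|=1$ and $v\perp F$, then $\|EF\|_p=\|Ef_*\|_p$ and $\Re\int|EF|^{p-2}\overline{EF}\,Ev=0$.
\end{itemize}
\end{prop}
\begin{proof}
Take $f=F\otimes Y$ with $F=(1-wz)^{-\la}$. In (C), $Tf$ is a multiple of $r^\ell Y(\omega)\int_{-1}^1\tilde F(t+r\zeta)(1-\zeta^2)^{\la/2-1}d\zeta$, where $\tilde F$ is the function in \eqref{lap}. This is a beta integral, and it shows that $r^{1/\beta}Tf$ is a multiple of
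\[(e^{i\tau}\sin\vartheta)^{\la/2}(1-2we^{i\tau}\cos\vartheta+w^2e^{2i\tau})^{-\la/2}\,Y.\]
In (P), Hecke's formula shows that $e^{its/2}r^{1/\beta}T_Pf$ is a multiple of
\[(e^{i\tau}s)^{\la/2}e^{-s/2}(1-we^{i\tau})^{-\la}\exp\Bigl(-\frac{swe^{i\tau}}{1-we^{i\tau}}\Bigr)Y.\]
Expanding in $w$, we see that $e_k\otimes Y$ is sent to $R_\ell e_k\cdot Y$ times a constant independent of $k$. We absorb its argument into \eqref{lap}.

The measure $r^{d-3-2/\beta}dr\,dt$ is a multiple of $d\tau\,d\xi$. The image of space-time is a fundamental domain for $(\tau,\vartheta,\omega)\mapsto(\tau+\pi,\pi-\vartheta,-\omega)$ in (C), and for $(\tau,s,\omega)\mapsto(\tau+2\pi,s,-\omega)$ in (P). These maps multiply every $R_\ell e_k\cdot Y$ by $e^{i\pi/\beta}$, which is $\pm1$ in (W).

Plancherel's theorem in $t$ and $\int_0^\infty J_\nu^2\,dr/r=1/(2\nu)$ give the known identity
\[\iint|u|^2|x|^{-2}dx\,dt=\text{const}\sum_\ell\kappa_\ell\|f_\ell\|^2\]
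(see \cite{Si,BS}). Hence $\|\varphi_{\la,k}\|_2=1$ for all $k$, and $|Ef|$ is a constant multiple of $r^{1/\beta}|u|$. This gives the first claim of (b), and the second for time translations and dilations. Rotations of the disc translate $\tau$. These elements generate $G$, so (b) follows.

For (a), it remains to compare two functions with the same $\mu=k+\la/2$ and different $\la$. They solve
\[\varphi_{\vartheta\vartheta}+\mu^2\varphi=\frac{\la(\la-2)}{4\sin^2\vartheta}\varphi,\qquad\text{or}\qquad\varphi_{ss}+\Bigl(\frac\mu s-\frac14\Bigr)\varphi=\frac{\la(\la-2)}{4s^2}\varphi.\]
So they are orthogonal for $d\vartheta/\sin^2\vartheta$, or $ds/s^2$, which is a multiple of $d\xi$.

Part (c) is the classical Hermite limit of these polynomials, together with the equality of the $L^2$ norms.

In (d), translations, boosts and $G$ reduce matters to $F=f_*$. In (C) and (P) the integral in $\tau$ then vanishes. In (W), integration in $\omega$ removes the terms with $\ell\ge1$. For $\ell=0$ and $k\ge1$, the integral $\int\varphi_{\la_0,0}^{p-1}\varphi_{\la_0,k}\,d\xi$ is a multiple of $\int\varphi_{\la_0,0}\varphi_{\la_0,k}\,d\vartheta=0$.
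\end{proof}

For $0\le\eta\le1$ we set
\[\Lambda(r)=\frac{r^\beta-1}\beta,\qquad\J_\eta(f)=\int|Ef|^2\Lambda(\eta+|Ef|^2),\]
\[\A(f)=\sum_\ell\frac{1-\kappa_\ell}\beta\|f_\ell\|^2,\qquad\nn f^2=\|f\|^2+\A(f).\]
The coefficient $(1-\kappa_\ell)/\beta$ increases with $\ell$, is at most $\ell$, and tends to $\ell$ as $d\to\infty$. By (a),
\begin{equation}\label{id}
\|Ef\|_2^2=\|f\|^2-\beta\A(f),\qquad\|Ef\|_p^p=\|f\|^2+\beta\bigl(\J_0(f)-\A(f)\bigr).
\end{equation}

\section{A refined $L^4$ bound in the radial variables}\label{four}

For $F\in\Hh_\la\otimes K$, with $K$ a Hilbert space, let
\[Q(F)=\sup_{|z|<1}(1-|z|^2)^\la|F(z)|_K^2=\sup_{g\in G}|(gF)(0)|_K^2.\]

\begin{lemma}\label{L4}
There is a universal function $\Theta\le1$, with $\Theta(q)\to0$ as $q\to0$, such that for $F\in\Hh_{\la_\ell}\otimes K$ with $\|F\|\le1$,
\[\int|R_\ell F|_K^4\le C(1+\ell)^2\,\Theta(Q(F)).\]
For fixed $\ell$, $\|\varphi_{\la_\ell,k}\|_4\to0$ as $k\to\infty$, uniformly in $d$.
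\end{lemma}
\begin{proof}
Write $\la=\la_\ell$ and $R=R_\ell$. By Proposition \ref{modelprop}(b) and polarization, $\int RF_1RF_2\overline{RF_3RF_4}$ is $G$-invariant for $F_i$ holomorphic near the closed disc. It thus defines a Hermitian form on $\C[z_1,z_2]\subset\Hh_\la\otimes\Hh_\la$ that is invariant under the Lie algebra. This space is the direct sum of the inequivalent irreducible modules generated by $(z_1-z_2)^n$, $n\ge0$, whose closures are copies of $\Hh_{2\la+2n}$. Let $\Pi_n$ be the projections onto them. By Schur's lemma,
\begin{equation}\label{spec}
\int|RF|_K^4=\|\varphi_{\la,0}\|_4^4\sum_{j\ge0}\mu_j\|\Pi_{2j}(F\otimes F)\|^2
\end{equation}
for polynomial $F$. We compute $\mu_j$ on $(z_1-z_2)^{2j}$, whose squared norm is $(2j)!\,(2\la+2j-1)_{2j}/(\la)_{2j}^2$.

For the cone put $\nu=\la/2$. By Laplace's formula, $C_k^\nu(\cos\vartheta)/C_k^\nu(1)$ is the mean of $(\cos\vartheta+i\zeta\sin\vartheta)^k$ for the weight $(1-\zeta^2)^{\nu-1}$. So the image of $(z_1-z_2)^{2j}$ has modulus $\varphi_{\la,0}^2\sin^{2j}\vartheta$ times the mean of $(\zeta_1-\zeta_2)^{2j}$. That mean is $(2j)!\,(\nu)_j/(j!\,(\nu+\frac12)_j(\la)_j)$.

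For the paraboloid, at $\tau=0$, $R$ sends $(1-z)^i$ to $\varphi_{\la,0}s^i/(\la)_i$. So the image has modulus $\varphi_{\la,0}^2s^{2j}(2j)!/(j!\,(\la)_j(\la)_{2j})$.

A beta integral and a gamma integral now give, respectively,
\[\mu_j=4^{-j}\binom{2j}j\frac{(\nu)_j^2(\la-\frac12)_j}{(\nu+\frac12)_j^2(\la)_j},\qquad\mu_j=4^{-j}\binom{2j}j\frac{(\la-\frac12)_j}{(\la)_j}.\]
In both cases $\mu_j\le(1+j)^{-1/2}$, so \eqref{spec} extends to all $F$. By Stirling's formula, $\|\varphi_{\la,0}\|_4^4\le C(\la/\la_0)^{3/2}\le C(1+\ell)^2$.

For the first claim it remains to show that $\|\Pi_n(F\otimes F)\|^2\le C_nQ(F)$. Let $F_i\in K$ be the coefficient of $e_i$. Cauchy's estimate on $|z|^2=1/\la$ gives $|(gF)_i|^2\le4\,i!\,Q(F)$ for all $g$. The orthogonality relations give $\int|(gF)_i|^2dg=\|F\|^2/(\la-1)$, for a fixed Haar measure on the M\"obius group. Using them also in $\Hh_{2\la+2n}$, and then the Cauchy--Schwarz inequality, we get
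\[\|\Pi_n(F\otimes F)\|^2\le(2\la+2n-1)\sum_{i=0}^n\int|(gF)_i|^2|(gF)_{n-i}|^2dg\le C_nQ(F).\]
The second claim follows because $Q(e_k)=\max_r\frac{(\la)_k}{k!}r^k(1-r)^\la\le Ck^{-1/2}$.
\end{proof}

\section{A logarithmic bound with the sharp angular coefficient}\label{logsec}

We begin with an auxiliary bound. It is correct to leading order, but too rough to detect extremizers.

\begin{lemma}\label{rough}
$\|Ef\|_p\le(1+o(1))\|f\|$, uniformly in $f$.
\end{lemma}
\begin{proof}
Interpolation between $L^2$ and $L^4$ gives $\|Ef_*\|_p\le1+o(1)$. So it suffices to compare the operator norm with the quotient at $f_*$.

In (P), the Gaussian value of $\|e^{it\Delta}f\|_p^2/\|f\|_2^2$ tends to $1/(2e)$. Consider the analytic family
\[K_zg(t)=\frac{\Gamma(\frac{1+z}2)}{2^z\sqrt\pi\,\Gamma(\frac z2)}\int|t-t'|^{z-1}e^{i(t-t')\Delta}g(t')\,dt'.\]
Its space-time multiplier is $\Gamma(\frac{1+z}2)\Gamma(\frac{1-z}2)^{-1}\bigl|\sigma+|y|^2\bigr|^{-z}$, so $K_z$ is unitary for $\Re z=0$. The squared Strichartz constant is $2\pi\|K_1\|_{p'\to p}$.

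Fix $\theta\in(0,1)$ and put $1/q=(1-\theta)/2$ and $M=\theta(d+2)/2$. Beckner's Hausdorff--Young inequality \cite{Be} gives
\[\|e^{it\Delta}\|_{q'\to q}\le A_q^d(4\pi|t|)^{-d\theta/2},\qquad A_q^2=(q')^{1/q'}q^{-1/q}.\]
For $\Re z=M$, fractional integration in $t$ with the kernel $|t|^{\theta-1}$ therefore yields
\[\|K_z\|_{q'\to q}\le C_\theta|z|^{1/2}2^{-M}A_q^d(4\pi)^{-d\theta/2}.\]
Stein's interpolation theorem, applied to $MK_z/(M+z)$, gives
\[\limsup_{d\to\infty}2\pi\|K_1\|_{p'\to p}\le\tfrac14A_q^{2/\theta}.\]
The right side tends to $1/(2e)$ as $\theta\to0$.

In (C), put $\sigma=|y|+y_1$, $a=(t+x_1)/2$ and $b=(t-x_1)/2$. Then
\[Tf=\int_0^\infty e^{ia\sigma}U_\sigma(b/\sigma,x')\frac{d\sigma}\sigma,\qquad U_\sigma(b,x')=\int_{\R^{d-1}}e^{ix'\cdot y'+ib|y'|^2}f\,dy'.\]
The embedding $\dot H^{1/2-1/p}(\R)\subset L^p(\R)$ has norm at most $1+o(1)$, by interpolation between $p=2$ and $p=4$. Apply it in $a$, then Minkowski's inequality, then case (P) in dimension $d-1$. We obtain
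\[\|Tf\|_p^2\le(1+o(1))\,4\pi\int_0^\infty\|U_\sigma\|_p^2\frac{d\sigma}\sigma\le(1+o(1))\frac{(2\pi)^d}e\|f\|^2.\]
By Stirling's formula, $\mathbf F_d^2\sim(2\pi)^d/e$. The same proof covers (W), since $\sqrt2\Re Tf$ and $Tf$ have equal Sobolev norms in $a$.
\end{proof}

\begin{lemma}\label{harm}
Let $B_\ell=\sup_{Y\in H_\ell}\|Y\|_p^2/\|Y\|_2^2$. Then $\kappa_\ell B_\ell\le1+o(1)$ uniformly in $\ell$. If $\beta\ell\le1$, then $\kappa_\ell B_\ell\le1+C\beta^2\ell^2$.
\end{lemma}
\begin{proof}
The density $\varphi_{\la_\ell,0}^2$ has mass $1-o(1)$ on $[-d,d]$, uniformly in $\ell$. By H\"older's inequality, $\|\varphi_{\la_\ell,0}\|_p\ge1-o(1)$. The first claim follows from Lemma \ref{rough}, in case (C) or (P), applied to $e_0\otimes Y$.

For the second, let $Y$ be homogeneous harmonic of degree $\ell\ge1$ and normalized in $L^2(\gamma)$. Regard $X=\log|Y|^2$ as a random variable for the probability $|Y|^2\gamma$. Since $Y\gamma^{1/2}$ is an eigenfunction of the Fourier transform, \eqref{HB} says that $\mathbb EX\le\ell$. Also $\mathbb Ee^{-X}=1$, and $\mathbb Ee^X\le9^\ell$ by \eqref{hyp}. Hence
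\[\|Y\|_p^p=\mathbb Ee^{\beta X}\le1+\beta\ell+\beta^2\,\mathbb EX^2e^{\beta|X|}\le1+\beta\ell+C\beta^2\ell^2.\]
Finally, $\kappa_\ell^{-1}\ge1+\beta\ell$.
\end{proof}

The next proposition is the main estimate. The coefficient of $\A$ must be arbitrarily close to $1$; Gross's inequality at each fixed time would only suggest $2$.

\begin{prop}\label{key}
For $\delta>0$ there is $C_\delta$ such that, for all large $d$, all $f$, and all functions $\psi(\tau,\xi,\omega)$ with $\|\psi\|_p\le10$,
\[\int\Lambda(1+|\psi|^2)|Ef|^2\le C_\delta\|f\|^2+(1+\delta)\A(f).\]
\end{prop}
\begin{proof}
Let $V=(1+|\psi|^2)^\beta$ and $S(f)=\int(V-1)|Ef|^2$. This nonnegative quadratic form is $\beta$ times the left side.

Fix $\omega$ and let $M(\omega)=\|\psi(\cdot,\omega)\|_p^{p/2}$. The map $U:(F_\ell)\mapsto\sum R_\ell F_\ell$ is an isometry by Proposition \ref{modelprop}(a). In (W) we use $\sqrt2\Re U$, a real isometry, and complexify it. Lemma \ref{L4} gives $\|UF\|_4^2\le C\sum(1+\ell)^3\|F_\ell\|^2$. Hence
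\[\int(1+|\psi|^2)^{\theta p/4}|UF|^2\,d\tau\,d\xi\le\sum_\ell\bigl(C(1+M)(1+\ell)^3\bigr)^\theta\|F_\ell\|^2\]
holds for $\theta=0$ and $\theta=1$. By interpolation of weighted $L^2$ spaces, it holds for $0\le\theta\le1$.

Take $F_\ell=\kappa_\ell^{1/2}\sum_kc_{k\ell}(\omega)e_k$ and integrate in $\omega$, using H\"older's inequality and $\|M\|_2\le C$. The choice $\theta=4\beta/p\le4/d$ gives
\begin{equation}\label{V1}
\int V|Ef|^2\le\sum_\ell\bigl(C(1+\ell)^3\bigr)^{4/d}\kappa_\ell B_\ell\|f_\ell\|^2.
\end{equation}
The choice $\theta=8\beta/p$, with the bound $\|Y\|_\infty^2\le\dim H_\ell\,\|Y\|_2^2\le(1+\ell)^d\|Y\|_2^2$, gives
\begin{equation}\label{V2}
\int V^2|Ef|^2\le C\sum_\ell(1+\ell)^5\|f_\ell\|^2.
\end{equation}

Suppose that $\ell$ is at most a fixed power of $d$. Then the coefficient in \eqref{V1} is at most $1+C_\delta\beta+\delta(1-\kappa_\ell)$. Indeed, for $\beta\ell\le c_\delta$ it is at most $1+C\beta\log(2+\ell)+C\beta^2\ell^2$, while $1-\kappa_\ell\ge\beta\ell/2$. For $\beta\ell>c_\delta$ it is at most $1+o(1)$, while $1-\kappa_\ell$ is bounded below.

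Let $\ell_j=d^{8^j}$. Choose $1\le j\le\lceil\delta^{-2}\rceil$ such that the part $f^0$ of $f$ with $\ell_j<\ell\le\ell_{j+1}$ has $\A(f^0)\le\delta^2\A(f)$. Let $f'$ and $f''$ be the parts of lower and of higher degree. We have just shown that
\[S(f')\le C_\delta\beta\|f\|^2+(1+\delta)\beta\A(f').\]
Since $V-1\le|\psi|^{2\beta}$, H\"older's inequality and Lemma \ref{rough} give
\[S(g)\le(1+o(1))\|g\|^2\le(1+\delta)\beta\A(g)\qquad\text{for }g=f^0,f''.\]
By \eqref{V2}, the cross term of $f'$ and $f''$ is at most
\[2\|VEf'\|_2\|Ef''\|_2\le C\ell_j^{5/2}(d/\ell_j^8)^{1/2}\|f\|^2\le C\beta\|f\|^2.\]
Now use $S(f)\le(1+\delta)S(f'+f'')+(1+\delta^{-1})S(f^0)$ and rename $\delta$.
\end{proof}

From here on, a \emph{sequence} $\{f_n\}$ consists of functions in dimensions $d_n\to\infty$. It is \emph{bounded} if $\sup_n\nn{f_n}<\infty$.

\begin{cor}\label{small}
Let $0<\eta\le\frac12$, let $\{f_n\}$ be bounded, and suppose that $\|\psi_n1_{\{|\psi_n|^2>\eta\}}\|_p\to0$. Then
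\[\int\Lambda(\eta+|\psi_n|^2)|Ef_n|^2\le(\log2\eta+C_\delta)\|f_n\|^2+(1+\delta)\A(f_n)+o(1).\]
\end{cor}
\begin{proof}
With $\psi=(2\eta)^{-1/2}\psi_n1_{\{|\psi_n|^2>\eta\}}$ we have $\Lambda(\eta+|\psi_n|^2)\le\Lambda(2\eta)+\Lambda(1+|\psi|^2)$. Apply \eqref{id} and Proposition \ref{key}.
\end{proof}

\section{The limiting entropy inequality}\label{entsec}

For $u=\sum c_\alpha h_\alpha$ of norm one in $L^2(\R^n)$, let $B(z)=\sum c_\alpha z^\alpha/\sqrt{\alpha!}$ be its Bargmann transform. Then $H=\pi^{-n}|B(z)|^2e^{-|z|^2}$ is a probability density on $\C^n$. Let $H_1$ and $H_2$ be the densities of $\Re z$ and $\Im z$, and let $I(u)$ be the mutual information of these two variables. By Pinsker's inequality, $2I(u)\ge\|H-H_1\otimes H_2\|_1^2$.

The following lemma uses the doubling of variables familiar from \cite{Li}.

\begin{lemma}\label{rem}
For Schwartz $u$ of norm one, $\Ent(u)+\Ent(\hat u)\le-n\log(\pi e)-2I(u)$.
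\end{lemma}
\begin{proof}
Let $U(x,y)=u(\frac{x+y}{\sqrt2})\gamma^{1/2}(\frac{x-y}{\sqrt2})$. Its Fourier transform in $x$, at frequency $\sigma$, has squared modulus $H(y-i\sigma)$. Apply \eqref{HB} in $x$ for fixed $y$, and then in $y$ for fixed $\sigma$:
\begin{align*}
\Ent(U)+\textstyle\int H\log H&\le2\textstyle\int H_1\log H_1-n\log(\pi e),\\
\textstyle\int H\log H+\Ent(\hat U)&\le2\textstyle\int H_2\log H_2-n\log(\pi e).
\end{align*}
Add these and use $\Ent(U)+\Ent(\hat U)=\Ent(u)+\Ent(\hat u)-n\log(\pi e)$.
\end{proof}

\begin{lemma}\label{poly}
Let $\ell\ge1$. Suppose that $B$ has degree at most $\ell$, and put $\theta=\sum_{|\alpha|=\ell}|c_\alpha|^2$. Then $I(u)\ge c_\ell\theta^{16}$, with $c_\ell>0$ independent of $n$.
\end{lemma}
\begin{proof}
Let $B_\ell$ be the part of $B$ of degree $\ell$. Let $P$ be the projection in $L^2(\gamma)$ of $|B_\ell(x)|^2$ onto the Hermite polynomials of degree $2\ell$. Bombieri's inequality \cite{BBEM} says that the Bargmann norm is supermultiplicative on homogeneous polynomials. It gives $\|P\|_2\ge2^{-\ell}\theta$.

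The polynomial $|B(x+iy)|^2$ has degree at most $2\ell$. Hence, under $H$, both $P(x)$ and $P(y)$ have mean $\|P\|_2^2$, while $P(x)P(y)$ has mean zero. By hypercontractivity, the second moments of $P(x)P(y)$ under $H$ and under $H_1\otimes H_2$ are at most $C_\ell$. Thus $\|P\|_2^4\le C_\ell\|H-H_1\otimes H_2\|_1^{1/2}$, and Pinsker's inequality finishes the proof.
\end{proof}

Consider a finite sum over pairs $(\ell,j)$,
\begin{equation}\label{Psi}
\Psi=\sum_{\ell,j}e^{i(\la_\ell-\la_0)\tau/2}F_{\ell j}(\tau,\xi)Y_{\ell j}(y),\qquad F_{\ell j}=\sum_{k\ge0}c_{k\ell j}e^{ik\tau}h_k(\xi).
\end{equation}
Here the $Y_{\ell j}$ are homogeneous harmonic of degree $\ell$ and orthonormal in $L^2(\R^d,\gamma)$. Put
\begin{equation}\label{masses}
m_\ell=\sum_{k,j}|c_{k\ell j}|^2,\qquad m=\sum_\ell m_\ell,\qquad A=\sum_\ell\ell m_\ell.
\end{equation}
By Lemma \ref{L4} and Fatou's lemma, $\|F_{\ell j}\|_4\le C\|F_{\ell j}\|_2$.

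\begin{prop}\label{ent}
If $m\le1$ and all degrees in \eqref{Psi} are at most $\ell$, where $\ell\ge1$, then
\[\int|\Psi|^2\log|\Psi|^2\,\gamma\le m\log m-\tfrac m2\log(\pi e)+A-c_\ell m_\ell^{16}.\]
If $\Psi=F_{00}$, $m=1$ and equality holds, then $c_{k00}=cw^k/\sqrt{k!}$ for some $c,w\in\C$.
\end{prop}
\begin{proof}
Since $\Psi\in L^4$, we may assume that the integral converges absolutely. Then $\Psi$ lies in the Orlicz space of the convex doubling function $t^2(3+|\log t|)$. Its Fej\'er means in $\tau$ converge in that space, and so do their entropies. It therefore suffices to prove the inequality when finitely many $c_{k\ell j}$ are nonzero.

Let $u_\tau=\Psi(\tau,\cdot)\gamma^{1/2}$, a Schwartz function on $\R^{1+d}$. Then
\[\int|\Psi(\tau,\cdot)|^2\log|\Psi(\tau,\cdot)|^2\,\gamma=\Ent(u_\tau)+\tfrac{md}2\log(\pi e)+A.\]

For the cone, $u_{\tau-\pi/2}=\hat u_\tau$. Apply Lemma \ref{rem} and average in $\tau$. The mutual information is at least that of the last $d$ complex variables conditioned on the first one. For each value of the first variable, Lemma \ref{poly} applies, with a fraction $\theta$ whose mean is $m_\ell/m$. Jensen's inequality gives the result.

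For the paraboloid, $u_{\tau-\pi}(-\xi,\cdot)$ is the Fourier transform of $u_\tau(\xi,\cdot)$. Apply Lemmas \ref{rem} and \ref{poly} for fixed $(\tau,\xi)$, and integrate. With $\rho=\sum|F_{\ell j}|^2$, this bounds the left side by $\int\rho\log\rho+A-c_\ell m_\ell^{16}$. By convexity and \eqref{HB}, applied to each $F_{\ell j}$ at the times $\tau$ and $\tau-\pi/2$, we have $\int\rho\log\rho\le m\log m-\frac m2\log(\pi e)$.

In the case of equality, apply Lemma \ref{rem} to the normalized Fej\'er means of $F_{00}$ and pass to the limit in Pinsker's inequality. With $B=\sum c_{k00}z^k/\sqrt{k!}$, we find that for almost every $\tau$ the function $|B(e^{i\tau}z)|$ is a function of $\Re z$ times a function of $\Im z$. Hence $\Im(e^{2i\tau}(\log B)'')=0$ wherever $B\ne0$. So $(\log B)''=0$ and $B=ce^{wz}$.
\end{proof}

\section{Precompactness as the dimension grows}\label{compsec}

Let $\{f_n\}$ be bounded, with $\|f_n\|\le1$. Choose orthonormal bases $Y^n_{\ell0},Y^n_{\ell1},\dots$ of $H_\ell$ such that the coefficient $c^n_{k\ell}$ of $f_n$ lies in the span of those with $j\le k$. Along a subsequence, its coordinates converge to numbers $c_{k\ell j}$, which we call the \emph{profile}. Define $m$, $m_\ell$ and $A$ by \eqref{masses}. They are finite by Fatou's lemma.

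Let $g_n$ be the part of $f_n$ with $k,\ell\le K_n$, and put
\[r_n=f_n-g_n,\qquad g_n^J=\sum_{\ell,j\le J}\sum_kc_{k\ell j}\,e_k\otimes Y^n_{\ell j}.\]
We take $K_n\to\infty$ so slowly that
\begin{equation}\label{appr}
\lim_{J\to\infty}\limsup_{n\to\infty}\nn{g_n-g_n^J}=0.
\end{equation}
Then $\|g_n\|^2\to m$ and $\A(g_n)\to A$. We may assume that $\|r_n\|$ and $\A(r_n)$ converge.

Let $\Psi_n^J$ be the function \eqref{Psi} with the same coefficients and harmonics as $g_n^J$. Realize $\omega$ as $y/|y|$, with $y$ distributed according to $\gamma$. By Proposition \ref{modelprop}(c) and the concentration of $|y|$,
\begin{equation}\label{gauss}
\|Eg_n^J-e^{i\la_0\tau/2}\Psi_n^J\|_2\to0,
\end{equation}
with $\sqrt2\Re$ applied to the second term in (W). For fixed $J$ both terms are bounded in $L^4$, by Lemma \ref{L4} and \eqref{hyp}. Their $L^2$ mass on $|\xi|>R$ is small for large $R$ and $n$.

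Write $W(\psi)=1+\Lambda(1+|\psi|^2)$. Note that $W(\psi)\le C(1+|\psi|^{1/4})$.

\begin{lemma}\label{split}
For every $R$, $Er_n\to0$ in $L^2(|\xi|\le R)$. If $\|\psi_n\|_2,\|\psi_n\|_p\le10$, then $\int W(\psi_n)|Eg_n||Er_n|\to0$.
\end{lemma}
\begin{proof}
By orthogonality in $\tau$ and $\omega$,
\[\int_{|\xi|\le R}|Er_n|^2\le\sum_{\max(k,\ell)>K_n}\|c^n_{k\ell}\|^2\int_{-R}^R\varphi_{\la_\ell,k}^2.\]
The terms with $\ell>L$ contribute at most $C/L$ for large $n$, because $\A(f_n)$ is bounded. The sum of the others tends to zero by the last claim of Lemma \ref{L4}.

For the second statement, Proposition \ref{key}, the Cauchy--Schwarz inequality and \eqref{appr} allow us to replace $g_n$ by $g_n^J$. The product $|Eg_n^J||Er_n|$ tends to zero in $L^1$ and is bounded in $L^{4/3}$, so it tends to zero in $L^{8/7}$. Finally, $|\psi_n|^{1/4}$ is bounded in $L^8$.
\end{proof}

For $\eta>0$, the function $z\mapsto|z|^2\Lambda(\eta+|z|^2)$ vanishes with its gradient at $0$, and its second derivatives are bounded by $C_\eta W(z)$. So Lemma \ref{split} and Proposition \ref{key} give
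\begin{gather}
\J_\eta(f_n)=\J_\eta(g_n)+\J_\eta(r_n)+o(1),\label{BLeq}\\
|\J_\eta(g_n)-\J_\eta(g_n^J)|\le C_\eta\nn{g_n-g_n^J}.\label{cont}
\end{gather}

Let $\chi=1$ in (C) and (P). In (W), let $\chi=2\cos^2\alpha$, with $\alpha$ uniformly distributed on the circle. Put
\[J_*=-\tfrac12\log(\pi e)+\mathbb E\chi\log\chi.\]
In (W), $\mathbb E\chi\log\chi=1-\log2$ and $\mathbb E\log\chi=-\log2$.

\begin{lemma}\label{profile}
We have
\[\lim_{\eta\to0}\limsup_{n\to\infty}\J_\eta(g_n)\le m\log m+mJ_*+A.\]
Suppose that equality holds, that $m=1$, and that $m_\ell=0$ for all large $\ell$. Then $A=0$ and $\dist(f_n,\M)\to0$.
\end{lemma}
\begin{proof}
By \eqref{gauss} and the $L^4$ bounds,
\begin{equation}\label{limJ}
\J_\eta(g_n^J)=\mathbb E\int\chi|\Psi_n^J|^2\log(\eta+\chi|\Psi_n^J|^2)\,\gamma+o(1).
\end{equation}
In (W) we have averaged over the fast phase $\la_0\tau/2$. This is allowed because the maps $\tau\mapsto\Psi_n^J(\tau,\cdot)$ are equicontinuous in $L^2$.

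Let $\rho=\sum_{\ell,j}|F_{\ell j}|^2\in L^1\cap L^2$ and $D(\eta)=\int\rho\log(1+\eta/\rho)$. The function $r\log(1+\eta/r)$ is concave and increasing. So the integral in \eqref{limJ} exceeds its value at $\eta=0$ by at most $D(\eta)$. If $D(1)<\infty$, then $D(\eta)\to0$, and the inequality follows from \eqref{cont} and Proposition \ref{ent}.

Suppose that $D(1)=\infty$, and let $\rho_J=\sum_{\ell,j\le J}|F_{\ell j}|^2$. Use $\log(\eta+r)\le\log(\eta+\rho_J)+\log^+(r/\rho_J)$ in \eqref{limJ}, apply Gross's inequality in $y$, and let $J\to\infty$. We get
\[\limsup_n\J_\eta(g_n)\le\int\rho\log(\eta+\rho)+C+2A,\]
which tends to $-\infty$ as $\eta\to0$.

In the case of equality, $D(1)<\infty$. The last term in Proposition \ref{ent} then shows that the largest $\ell$ with $m_\ell>0$ is $0$. Hence $c_{k00}=cw^k/\sqrt{k!}$. This is the limit in $\ell^2$ of the coefficients of $c(1-wz/\sqrt{\la_0})^{-\la_0}$, which represents an element of $\M$.
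\end{proof}

The variance of the density $\varphi_{\la_0,0}^2$ tends to $\frac12$, and Gaussians minimize $\int\rho\log\rho$ for a given variance. Since $\Lambda\ge\log$, we get $\liminf\J_0(f_*)\ge J_*$. With Lemma \ref{profile}, this shows that
\begin{equation}\label{Jstar}
\J_0(f_*)\to J_*.
\end{equation}

Fix $N$ and $\eps$, and put $\mathcal P(f)=\A(f)+\eps\A(f_{>N})$.

\begin{teo}\label{precomp}
If $\|f_n\|=1$ and $\liminf(\J_0-\mathcal P)(f_n)\ge J_*$, then $\dist(f_n,\M)\to0$ and $\A(f_n)\to0$.
\end{teo}
\begin{proof}
Proposition \ref{key} with $\delta=\eps/2$ gives, for $\|f\|\le1$,
\begin{equation}\label{coer}
(\J_\eta-\mathcal P)(f)\le C\|f\|^2-\tfrac\eps2\A(f).
\end{equation}
Define
\[\Sigma(\eta)=\limsup_{d\to\infty}\sup_{\|f\|=1}(\J_\eta-\mathcal P)(f),\qquad\Sigma=\lim_{\eta\to0}\Sigma(\eta).\]
By \eqref{Jstar} and \eqref{coer}, $J_*\le\Sigma<\infty$. Call a normalized sequence extremizing if $\liminf(\J_\eta-\mathcal P)(f_n)\ge\Sigma$ for every $\eta>0$. Such sequences exist, because $\J_\eta$ increases with $\eta$. It suffices to show that $\Sigma=J_*$, and that each extremizing sequence has a subsequence satisfying the conclusion.

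Let $\{f_n\}$ be extremizing. It is bounded, by \eqref{coer}. Suppose that $Q((f_n)_\ell)\to0$ for every $\ell$. Then each $E(f_n)_\ell$ tends to zero in $L^4$, by Lemma \ref{L4} and \eqref{hyp}. Also $\limsup_n\|E(f_n)_{>L}\|_p\le CL^{-1/2}$, by Lemma \ref{rough}. So Corollary \ref{small} applies with $\psi_n=Ef_n$. It gives $\Sigma\le\log2\eta+C$ for all small $\eta$, which is impossible.

Thus, after passing to a subsequence and applying elements of $G$, we obtain a profile with $m>0$. These elements preserve $\J_\eta$, $\mathcal P$, $\A$ and the radial part of $\M$.

Suppose that $m<1$. We have
\[\J_\eta(tf)=t^2\Lambda(t^2)\|Ef\|_2^2+t^p\J_{\eta/t^2}(f).\]
Therefore, for small $\eta$,
\[\limsup_n(\J_\eta-\mathcal P)(r_n)\le(1-m)\Bigl(\log(1-m)+\Sigma\bigl(\tfrac{2\eta}{1-m}\bigr)\Bigr).\]
With \eqref{BLeq} and Lemma \ref{profile}, this gives
\[0\le m(\Sigma-J_*)\le m\log m+(1-m)\log(1-m)<0.\]
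Hence $m=1$. Using \eqref{coer} for $r_n$ instead, we now get
\[\Sigma\le J_*-\eps\sum_{\ell>N}\ell m_\ell-\tfrac\eps2\lim_n\A(r_n).\]
So $\Sigma=J_*$, $m_\ell=0$ for $\ell>N$, $\A(r_n)\to0$, and equality holds in Lemma \ref{profile}. That lemma completes the proof.
\end{proof}

\section{The proof of the main theorems}\label{last}

We first describe the elements of $\M$ that are almost radial.

\begin{lemma}\label{near}
Let $F_n=c_ne^{b_n\cdot y}f_*$ have norm one, and suppose that $\|(F_n)_{>0}\|\to0$. Then:
\begin{itemize}
\item[(i)] $|c_n|\to1$ and $\nn{F_n-c_nf_*}\to0$;
\item[(ii)] $\|Z(F_n-c_nf_*)\|=o(\|Zf_*\|)$, uniformly for $Z\in\operatorname{span}\{1,\varrho,y_1,\dots,y_d\}$;
\item[(iii)] $\nn{(F_n)_{>N}}\le C_N\|(F_n)_{>N}\|$ for large $n$.
\end{itemize}
\end{lemma}
\begin{proof}
Drop $n$, put $X=b\cdot y$, and take moments with respect to the probability $|f_*|^2$. The inner product of $F(y)$ and $F(-y)$ tends to $1$. It equals
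\[\Bigl(\frac{1-|\Re b|^2}{1+|\Im b|^2}\Bigr)^{(d-1)/2}\]
on the cone, and $e^{-|b|^2}$ on the paraboloid. Since $\|X\|_2^2$ is $(d-1)|b|^2/4$ and $|b|^2/2$ respectively, $\|X\|_2\to0$.

The moments of the gamma and spherical distributions give $\|X\|_q\le Cq\|X\|_2$ and $\|Z\|_4\le C\|Z\|_2$. Thus $\|X^j/j!\|_4\le(C\|X\|_2)^j$. Also $X^jf_*$ contains only degrees $\ell\le j$. Summing the exponential series proves (i), (ii) and $\nn{F_{>N}}\le C_N\|X\|_2^{N+1}$.

For (iii), it remains to show that $\|(X^\ell f_*)_\ell\|\ge c_\ell\|X\|_2^\ell$ for $\ell=N+1$. Choose a unit vector $\zeta\in\C^d$ with $\zeta\cdot\zeta=0$ and $|b\cdot\bar\zeta|\ge|b|/\sqrt2$. The harmonic $Y=(\zeta\cdot\omega)^\ell$ satisfies
\[\langle(b\cdot\omega)^\ell,Y\rangle=(b\cdot\bar\zeta)^\ell\|Y\|_2^2,\qquad\|Y\|_2^2=\frac{\ell!}{2^\ell(d/2)_\ell}.\]
The claim follows from Jensen's inequality for the moments of $|y|$.
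\end{proof}

\begin{prop}\label{final}
There is $c>0$ such that, for all large $d$ and all $f$ of norm one,
\[(\J_0-\mathcal P)(f)\le\J_0(f_*)-c\dist(f,\M)^2.\]
\end{prop}
\begin{proof}
Otherwise there is a normalized sequence with
\begin{equation}\label{neg}
(\J_0-\A)(f_n)-\J_0(f_*)>\eps\A((f_n)_{>N})-\tfrac1n\dist(f_n,\M)^2.
\end{equation}
Theorem \ref{precomp} applies to it.

\emph{Normalization.} A nearest point of $\M$ to $f_n$ exists, since normalized elements of $\M$ tend weakly to zero when $(a,b)$ leaves every compact subset of the parameter domain. So $f_n=t_n(F_n+v_n)$, where $F_n\in\M$ has norm one, $t_n^{-2}=1+\|v_n\|^2$, and $v_n\perp ZF_n$ for all $Z$ as in Lemma \ref{near}(ii). After a time translation and a dilation, that lemma applies to $F_n$. After a further translation in $\tau$,
\[\nn{F_n-f_*}\to0,\qquad\sigma_n:=\nn{v_n}\to0.\]
By Lemma \ref{near}(ii), the part of $v_n$ with $k+\ell\le1$ has norm $o(\|v_n\|)$.

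By \eqref{neg}, $\sigma_n\ne0$. Decompose $w_n=v_n/\sigma_n$ as $g_n+r_n$, as in Section \ref{compsec}. Its profile vanishes for $k+\ell\le1$.

\emph{Expansion.} Half the Hessian of $|z|^2\Lambda(|z|^2)$ at $z$ is the real quadratic form
\[\zeta\mapsto\bigl(\tfrac p2\Lambda(|z|^2)+1\bigr)|\zeta|^2+p|z|^{2\beta-2}(\Re\bar z\zeta)^2.\]
Increase it by replacing $\Lambda(|z|^2)$ with $\Lambda(\eta+|z|^2)$. Put $z=EF_n+\theta Ev_n$ and average over $\theta\in[0,1]$ with weight $2(1-\theta)$. Call the resulting form $q_n$.

Expand $\|E(F_n+v_n)\|_p^p$ by Taylor's formula. The linear term vanishes by Proposition \ref{modelprop}(d), so \eqref{id} gives
\[(\J_0-\A)(f_n)\le\Lambda(t_n^2)+t_n^p\Bigl(\J_0(f_*)-\A(v_n)+\int q_n[Ev_n]\Bigr).\]
The coefficients of $q_n$ are bounded by $C_\eta W(|EF_n|+|Ev_n|)$. Let $D_n$ be the left side of \eqref{neg} divided by $\sigma_n^2$. By \eqref{Jstar} and Lemma \ref{split},
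\begin{equation}\label{Dn}
D_n\le-(1+J_*)\|w_n\|^2-\A(w_n)+\int q_n[Eg_n]+\int q_n[Er_n]+o(1).
\end{equation}

\emph{The remainder.} Let $\psi_n=\sqrt2\,(|E(F_n-f_*)|+|Ev_n|)$, which tends to zero in $L^p$. Then $|z|^2\le\psi_n^2+2|Ef_*|^2$. Use $r^\beta=1+\beta\Lambda(r)$, and $\Lambda'\le1/\eta$ on $[\eta,\infty)$. We get
\[q_n[\zeta]\le\Bigl(\tfrac p2(1+2\beta)\Lambda(\eta+\psi_n^2)+C+C_\eta|Ef_*|^2\Bigr)|\zeta|^2.\]
The functions $Ef_*$ are uniformly bounded, and uniformly small for large $|\xi|$. So $\int|Ef_*|^2|Er_n|^2\to0$, by Lemma \ref{split}. Corollary \ref{small} now gives
\[\int q_n[Er_n]\le(\log2\eta+C_\delta)\|r_n\|^2+(1+\delta)\A(r_n)+o(1).\]

\emph{The profile.} By Proposition \ref{key} and \eqref{appr}, we may replace $g_n$ by $g_n^J$ and let $J\to\infty$ afterwards. The integrands $q_n[Eg_n^J]$ are uniformly integrable and tight in $\xi$, and $z-Ef_*\to0$ in measure. We insert \eqref{gauss}, averaging over the fast phase in (W). All frequencies of $\Psi_n^J$ in $\tau$ are positive, so the terms containing $(\Psi_n^J)^2$ integrate to zero. The result is
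\[\lim_n\int q_n[Eg_n]=\sum_{k,\ell,j}|c_{k\ell j}|^2\int\bigl(\mathbb E\log(\eta+\chi h_0^2)+a_0\bigr)h_k^2\,d\xi,\]
where $a_0=2$ in (C) and (P), and $a_0=3$ in (W). In all three cases the last integral decreases to $J_*+2-k$ as $\eta\to0$.

\emph{Conclusion.} Insert these bounds in \eqref{Dn}. Let $\eta\to0$, and then $\delta\to0$. Since the profile is supported where $k+\ell\ge2$,
\[\limsup_nD_n\le-\sum(k+\ell-1)|c_{k\ell j}|^2-\lim_n\|r_n\|^2\le-\lim_n\|w_n\|^2.\]
Comparison with \eqref{neg} shows that $\|v_n\|=o(\sigma_n)$ and $\nn{(f_n)_{>N}}=o(\sigma_n)$. Hence $\|(F_n)_{>N}\|=o(\sigma_n)$. By Lemma \ref{near}(iii), $\nn{(F_n)_{>N}}=o(\sigma_n)$, and so $\nn{(v_n)_{>N}}=o(\sigma_n)$. But then
\[\sigma_n^2\le(1+N)\|v_n\|^2+\nn{(v_n)_{>N}}^2=o(\sigma_n^2),\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{others}]
Let $\|f\|=1$. By \eqref{id} and Proposition \ref{final},
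\[\|Ef\|_p^p\le\|Ef_*\|_p^p+\eps\sum_{\ell>N}(1-\kappa_\ell)\|f_\ell\|^2-c\beta\dist(f,\M)^2.\]
Here $\|Ef_*\|_p\to1$, $1-\kappa_\ell\le3\ell/(\ell+d)$ and $\beta\ge2/d$. Divide by $\|Ef_*\|_p^p$ and use $(1+x)^{2/p}\le1+2x/p$. By Proposition \ref{modelprop}(b), this is \eqref{maineq} in each of the three cases, after renaming $\eps$ and $c$.
\end{proof}

\end{document}
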